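\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{A Shape-Function Independent Determination of $|V_{ub}|$
through Order $\alpha_s\Lambda_{\rm QCD}/m_b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\bar B^0\to X_u\,l^-\bar\nu$ events passing a cut on $P_+$ can be weighted
so that their rate is related to the $\bar B^0\to X_s\gamma$ photon spectrum with
no leading or subleading shape function left through
$O(\alpha_s\Lambda_{\rm QCD}/m_b)$. This is one order in $\alpha_s$ beyond
existing relations. The weights are given in closed form. The relation assumes
$u\leftrightarrow s$ flavor symmetry, and it does not remove power corrections
from $b\to s$ operators other than the electromagnetic dipole.
\end{abstract}

\maketitle

\section{Introduction}

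The side of the unitarity triangle fixed by $|V_{ub}|$ is known less accurately
than the angle facing it. In inclusive decays the obstacle is the cut against
charm, which makes the rate depend on the motion of the $b$ quark in the meson.
Bosch, Lange, Neubert and Paz \cite{Proposal} proposed to cut on the smaller of
the hadronic variables $P_\pm=E_H\mp|\vec P_H|$, keeping
$P_+\le\Delta\le M_D^2/M_B$. They estimated a theoretical error of 10\% on
$|V_{ub}|$. Its largest parts came from the shape function (7\%) and from power
corrections (5\%).

At leading power the rate factorizes into hard, jet and shape functions
\cite{KS,BLNP}. The shape function can be traded for the $\bar B\to X_s\gamma$
photon spectrum \cite{Early}. For the $P_+$ cut this was worked out in
\cite{HLL,LNP}, the latter at two loops and with an estimated error of about 5\%.
The leading-power ingredients \cite{ThreeLoop} and the free-quark spectra
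\cite{Chen} have now reached three loops.

Power corrections in $\Lambda/m_b$, with $\Lambda\equiv\Lambda_{\rm QCD}$, have
not kept pace. The subleading shape functions are included only at tree level
\cite{LS,BNP,BCMP}. At $O(\alpha_s\Lambda/m_b)$ one knows the terms multiplying
the leading shape function \cite{Paz} and part of the operator mixing \cite{TW}.
The closest work to ours is that of Lee \cite{Lee}, who chose weights on the
triple differential rate that cancel the tree-level subleading shape functions.
He judged the next order impractical, because the factorization formula of
\cite{LS} then contains many new functions.

Here we construct the relation at that order. We use Lee's idea of weighting,
together with two new results. First, the one-loop term that distinguishes the
radiative from the semileptonic current reduces to a function already present at
tree level. Second, the other new soft functions enter with a dependence on $P_-$
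that can be found without computing their coefficients. As a consequence, six
functions of $P_+$ describe the whole semileptonic distribution through
$O(\alpha_s\Lambda/m_b)$, and the photon spectrum needs no further function.

We use the standard expansion in hard, hard-collinear and soft modes
\cite{SCET,BF}. Powers of $\alpha_s$ count hard and hard-collinear loops; soft
matrix elements are not expanded. Leptons and light quarks are massless. Both
spectra refer to $\bar B^0$ mesons, which are invariant under
$u\leftrightarrow s$, so the four-quark shape functions of the two decays
coincide. By $d\Gamma_\gamma$ we mean the spectrum of the dipole operator $Q_7$,
with the leading-power effects of the other operators absorbed in its
coefficient. Their power corrections are discussed in Section~\ref{sec:rest}.

\section{Calculation of the weighted rate}

Let $m$ be the $b$-quark pole mass and $\bar\Lambda=M_B-m$. Define
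\begin{equation}
 M=M_B-P_+,\quad \omega=P_+-\bar\Lambda,\quad y=\frac{P_--P_+}{M},\quad
 Y=1-\frac{q^2}{m^2},\quad
 a=\frac{C_F\alpha_s}{4\pi},\quad a_A=\frac{C_A\alpha_s}{4\pi}.
\end{equation}
Let $c$ be the cosine of the charged-lepton angle in the dilepton frame, measured
from the direction of $\vec q$. The helicity decomposition of the rates is
\begin{align}
 \frac{d^3\Gamma_u}{dP_+\,dy\,dc}
 &=\frac{G_F^2|V_{ub}|^2}{128\pi^3}\,M^5y^2
  \Big[(1-y)(1+c)^2H_-+(1-c^2)H_0+(1-y)(1-c)^2H_+\Big],\label{rateu}\\
 \frac{d\Gamma_\gamma}{dP_+}
 &=\frac{G_F^2\alpha}{32\pi^4}\,|V_{tb}V_{ts}^*|^2\,
  \overline m_b^2\,m^2\,|C_\gamma|^2\,M\,R_\gamma ,\label{rateg}
\end{align}
where $M=2E_\gamma$ in the second line and $\overline m_b=\overline m_b(m)$. We
remove the hard functions by writing $H_\pm=|F_-|^2R_\pm$ and
$H_0=(m/M)^2|F_0|^2R_0$. At one loop \cite{SCET,BLNP},
\begin{align}
 F_-&=1-a\Big[2\ln^2\frac{Ym}{\mu}-5\ln\frac{Ym}{\mu}
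   +\frac{3-2Y}{1-Y}\ln Y+2\,{\rm Li}_2(1-Y)+6+\frac{\pi^2}{12}\Big],\nonumber\\
 F_0&=F_-+a\,\frac{Y\ln Y}{1-Y},\qquad
 C_\gamma=C_7^{\rm eff}(m)\,\big[F_-|_{Y=1}-a\big]+\dots,
\end{align}
where the dots are the virtual contributions of the other operators.

Let $J(p^2)$ be the leading jet function, and let $\tilde J_y(\nu)$ be the
Laplace transform of $ym\,J(ymk)$ in $k$. We denote by $U_y$ the convolution in
$P_+$ whose Laplace transform is $\tilde J_y/\tilde J_1$. We also write
$Ig(P_+)=\int_0^{P_+}g$. The kernel of $IU_y^{-1}$ is perturbative, and the
one-loop jet function \cite{BLNP} gives
\begin{equation}
 f(y,k)=1-a\Big[2\ln^2y+\Big(4\ln\frac{mk}{\mu^2}-3\Big)\ln y\Big]+O(\alpha_s^2).
\end{equation}

Our main result is
\begin{equation}\label{main}
 \frac{|V_{ub}|^2}{|V_{tb}V_{ts}^*|^2}
 =\frac{\alpha}{2\pi}\,\overline m_b^2\,m^2\,|C_\gamma|^2\;
 \frac{\int_{P_+\le\Delta}w_u\,d\Gamma_u}{\int_{P_+\le\Delta}w_\gamma\,d\Gamma_\gamma}
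 \left[1+O\Big(\alpha_s^2\frac{\Lambda}{m},\,\frac{\Lambda^2}{m^2}\Big)\right]
\end{equation}
for $\Delta\sim\Lambda$, where the remainder may contain logarithms. The weights
are
\begin{align}
 w_u&=\frac{f(y,\Delta-P_+)}{M^5}\left[\frac{r_-p_-+r_+p_+}{|F_-|^2}
     +\frac{M^2}{m^2}\,\frac{r_0\,p_0}{|F_0|^2}\right],\label{wu}\\
 w_\gamma&=\frac1M\left\{1-\frac am\Big[\frac{10}{9}(\Delta-P_+)
     +\frac{7}{45}(\Delta-\bar\Lambda)\Big]\right\},\label{wg}
\end{align}
understood as series in $\alpha_s$. With the Legendre polynomial $P_2$ and
$\delta=77a/144$,
\begin{align}
 p_\mp&=1\pm3c+5P_2(c), & p_0&=2-20P_2(c),\nonumber\\
 r_-&=-94+500\,y(1-y)+\delta\,(120-690y+750y^2), &
 r_0&=(1-\delta)(60-270y+240y^2),
\end{align}
and $r_+=-56/3$. At leading power, Eq.~(\ref{main}) holds to whatever order in
$\alpha_s$ the hard and jet functions are supplied.

The relation follows from the form of the spectra, which is derived in the next
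section. Through $O(\alpha_s\Lambda/m)$,
\begin{subequations}\label{structure}
\begin{align}
 U_y^{-1}R_-&=\Sigma+\frac1m\Big[\frac{L+L_1\ln y}{y}
   -\frac{a\ln y}{1-y}\,T-4a\ln y\,(\omega+I)\Sigma\Big],\\
 U_y^{-1}R_0&=\Sigma+\frac1m\Big[\frac{K+K_1\ln y}{y}
   +2\big\{1+(a_A-a)(1-\ln y)\big\}T\nonumber\\
   &\hspace{3cm}+a(4y-10)I\Sigma-4a\ln y\,(\omega+I)\Sigma\Big],\\
 R_+&=\frac{a}{ym}\,I\Sigma,\\
 R_\gamma&=\Sigma+\frac1m\big[L+T-3aI\Sigma\big].
\end{align}
\end{subequations}
The six hadronic functions $\Sigma,T,L,L_1,K,K_1$ depend on $P_+$ but not on $y$.
The functions $L_1$ and $K_1$ are of order $\alpha_s$.

The polynomials $p_\lambda$ project onto the three angular terms of
Eq.~(\ref{rateu}), each with norm 8. Therefore
\begin{equation}\label{proj}
 \int_{P_+\le\Delta}w_u\,d\Gamma_u=\frac{G_F^2|V_{ub}|^2}{16\pi^3}
 \int_0^\Delta dP_+\sum_\lambda\big\langle U_y^{-1}R_\lambda\big\rangle_\lambda ,
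\end{equation}
where $\langle g\rangle_\pm=\int_0^1dy\,y^2(1-y)\,r_\pm g$ and
$\langle g\rangle_0=\int_0^1dy\,y^2r_0\,g$. Direct integration gives
\begin{equation}
 \langle1\rangle_-=\frac{1+\delta}{2},\quad
 \langle1\rangle_0=\frac{1-\delta}{2},\quad
 \Big\langle\frac1y\Big\rangle_-=1,\quad
 \Big\langle\frac1y\Big\rangle_0=\Big\langle\frac{\ln y}{y}\Big\rangle_0
 =\Big\langle\frac{\ln y}{y}\Big\rangle_-=0 .
\end{equation}
Thus $K$, $K_1$ and $L_1$ drop out, and $\Sigma$ and $L$ appear exactly as in
$R_\gamma$. The remaining moments are needed only at $\delta=0$:
\begin{equation}
 \langle\ln y\rangle_-=-\frac{41}{72},\quad
 \langle\ln y\rangle_0=\frac{73}{120},\quad
 \Big\langle\frac{\ln y}{1-y}\Big\rangle_-=-\frac{29}{36},\quad
 \langle y\rangle_0=1,\quad
 \Big\langle\frac1y\Big\rangle_+=-\frac{28}{9}.
\end{equation}
The coefficient of $T/m$ is $1-\delta-\frac{13}{60}(a_A-a)+\frac{29}{36}a$. It
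equals 1, since $a_A-a=5a/4$. We obtain
\begin{equation}
 \sum_\lambda\big\langle U_y^{-1}R_\lambda\big\rangle_\lambda
 =R_\gamma-\frac am\Big[\frac{10}{9}\,I+\frac{7}{45}(\omega+I)\Big]R_\gamma .
\end{equation}
Integration up to $\Delta$ turns $I$ into the factor $\Delta-P_+$, and
Eq.~(\ref{main}) follows. The expansion (\ref{structure}) fails for
$y\lesssim\Lambda/m$. That region holds a fraction $O(\Lambda^3/m^3)$ of the
events, and $w_u$ grows at most logarithmically there, so it does not affect the
result.

\section{Calculation of the power corrections}

We take $n=(1,0,0,1)$ along $\vec P_H$ and $\bar n=(1,0,0,-1)$, so that
$n\cdot q=M$. The large partonic momentum is
\begin{equation}\label{xy}
 P=m-\bar n\cdot q=xm,\qquad x=y+(1-y)\frac\omega m .
\end{equation}
The expansion parameter is $\lambda=\sqrt{\Lambda/m}$. Hard-collinear gluons are
taken in the gauge $\bar n\cdot A=0$, and $d=4-2\epsilon$. For two currents we
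write
\begin{equation}
 \langle j^\dagger j'\rangle=\frac{2}{M_B}\sum_X(2\pi)^3\delta^4(p_B-q-p_X)\,
 \langle\bar B|j^\dagger|X\rangle\langle X|j'|\bar B\rangle .
\end{equation}

\emph{Currents.} Let $\pi=i\partial+gA$ and $\Pi=\pi^1+i\pi^2$. We label Weyl
components by their spin along the third axis, and set $\chi=q_{L\dn}$ for the
light quark. Before hard corrections,
$H_\lambda=\langle j_\lambda^\dagger j_\lambda\rangle$ and
$R_\gamma=(M/m)^2\langle j_\gamma^\dagger j_\gamma\rangle$, with
\begin{equation}
 j_-=\chi^\dagger b_{L\up},\quad
 j_0=\chi^\dagger b_{L\dn}-(1-y)\,q_{L\up}^\dagger b_{L\up},\quad
 j_+=q_{L\up}^\dagger b_{L\dn},\quad
 j_\gamma=\chi^\dagger b_{R\up}.
\end{equation}
The Dirac equations contain
\begin{equation}\label{dirac}
\begin{aligned}
 m\,b_{L\up}&=n\!\cdot\!\pi\,b_{R\up}-\Pi^\dagger b_{R\dn},&\qquad
 \bar n\!\cdot\!\pi\,q_{L\up}&=-\Pi^\dagger\chi,\\
 m\,b_{R\dn}&=n\!\cdot\!\pi\,b_{L\dn}+\Pi\,b_{L\up},&
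 n\!\cdot\!\pi\,\chi&=-\Pi\,q_{L\up}.
\end{aligned}
\end{equation}
They allow all currents to be expressed through
\begin{equation}
 A_\up=\chi^\dagger b_{L\up},\quad A_\dn=\chi^\dagger b_{R\dn},\quad
 B_\up=\chi^\dagger\Pi^\dagger b_{R\dn},\quad B_\dn=-\chi^\dagger\Pi\,b_{L\up},
\end{equation}
and $C_s$, which is $A_s$ with $\chi$ replaced by $n\cdot\pi\,\chi$. A total
derivative $i\partial$ of a current gives $q$. Integration by parts therefore
yields
\begin{equation}
 M\chi^\dagger b_{R\up}=mA_\up+B_\up-C_\up,\qquad
 M\chi^\dagger b_{L\dn}=mA_\dn+B_\dn-C_\dn,\qquad
 q_{L\up}^\dagger b_{L\up}=\frac{B_\dn}{xm},
\end{equation}
the last up to relative $O(\lambda^3)$ in the current $j_0$.

Now include the hard loop. For a polarization vector orthogonal to $q$, the
on-shell semileptonic vertex is \cite{SCET,BLNP}
\begin{equation}\label{hard}
 F_-\,\bar q_L\gamma^\mu b+\frac{F_2}{m}\,\bar q_L\pi^\mu b,\qquad
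 F_2=\frac{2a\ln Y}{1-Y}.
\end{equation}
The on-shell photon vertex has a single form factor, by gauge invariance. All
these vertices carry the same factor $Z(Y)$ of infrared poles, and the $Y$
dependence of $Z^2$ is $(4a/\epsilon)\ln Y$.

These vertices hold for arbitrary on-shell momenta, so they fix every term with
one soft derivative. Any further operator contains a soft field strength or an
extra parton. In the first case it is of order $\Lambda^2/m^2$. In the second, its
$O(\alpha_s)$ coefficient is multiplied by at least one more power of $\alpha_s$
in the rate. Hence no other hard correction is needed.

The $F_2$ term adds $-F_2B_\up/2m$ to $j_-$. It adds
$(F_2Ym/2M)(A_\dn+B_\dn/xm)$ to $j_0$. Using $F_0=F_-+YF_2/2$, we find
\begin{equation}\label{currents}
\begin{aligned}
 \frac{j_-}{F_-}&=A_\up-\frac{a\ln x}{1-x}\,\frac{B_\up}{m},&\qquad
 \frac Mm\,\frac{j_0}{F_0}&=A_\dn+\Big(2-\frac1x+2a\ln x\Big)\frac{B_\dn}{m}
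   -\frac{C_\dn}{m},\\
 j_+&=-\frac{\chi^\dagger\Pi\,b_{R\dn}}{xm},&
 \frac Mm\,j_\gamma&=A_\up+\frac{B_\up-C_\up}{m}.
\end{aligned}
\end{equation}

\emph{Gluon emission.} Consider a quark--gluon pair of invariant mass $p^2$. The
gluon has momentum fraction $\xi=1-\bar\xi$, transverse polarization index $i$,
and relative transverse momentum $k$, with $k^2=\xi\bar\xi p^2$. Including the
norm of the quark spinor, the phase space is $\bar\xi\,d\xi\,dp^2/16\pi^2$. By
Eq.~(\ref{dirac}), the amplitudes for $\chi$ and for $n\cdot\pi\,\chi$ to
annihilate the pair are, respectively,
\begin{equation}\label{psi}
 \psi^i=-g\,\big[(2-\xi)\delta^{ij}-i\xi\epsilon^{ij}\big]\frac{k^j}{k^2},
 \qquad
 -g\,\big[\delta^{ij}-i\epsilon^{ij}\big]\frac{k^j}{\bar\xi P}.
\end{equation}
Color generators are implied, and $\epsilon^{12}=1$.

The fields $b_{L\up}$ and $b_{R\dn}$ are annihilated by
$n\cdot\pi\,\bar n\cdot\pi-\vec\pi_\perp^{\,2}\mp i[\pi^1,\pi^2]-m^2$, up to a
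commutator of $n\cdot\pi$ with $\Pi^\dagger$ or $\Pi$ that is of order
$\lambda^3$. The upper sign refers to $\up$. These fields therefore emit no
hard-collinear gluon at $O(\lambda)$, which is the reason for building $A_s$ from
them. At $O(\lambda^2)$ the emission amplitude is
\begin{equation}\label{emit}
 \frac{2g\,k^i}{\xi^2P^2}
 +\frac{g\,(\delta^{ij}\mp i\epsilon^{ij})\,k^j}{m\,\xi P}.
\end{equation}

The $O(\lambda^2)$ terms in the squares of the currents (\ref{currents}) now fall
into four classes:
\begin{enumerate}
\item soft $1/m$ corrections to $\langle A_s^\dagger A_s\rangle$;
\item the second term of Eq.~(\ref{emit}), together with
 $\langle B_s^\dagger B_s\rangle$, $\langle A_s^\dagger C_s\rangle$ and
 $\langle j_+^\dagger j_+\rangle$;
\item the interference $T_s=2\,{\rm Re}\,\langle A_s^\dagger B_s\rangle$;
\item corrections to $\langle A_s^\dagger A_s\rangle$ with no factor of $1/m$.
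\end{enumerate}

\emph{Class 1.} These terms come from the soft expansion of the heavy-quark field
and its Lagrangian, including the one-loop chromomagnetic coefficient. They are
convoluted with the leading jet function, which does not depend on spin.
Reflection of the second axis exchanges $b_{L\up}$ and $b_{R\dn}$ up to a sign and
leaves the meson invariant. Together with the leading term, this class thus gives
$U_x$ acting on one $x$-independent function, the same for both $s$.

\emph{Class 2.} Here the hard-collinear vertices supply both powers of $\lambda$,
so only the leading shape function $S$ occurs. We use $dp^2=P\,dP_+$. The operator
$B_s$ creates one gluon helicity with amplitude $\sqrt2\,g$. With
Eq.~(\ref{psi}),
\begin{align}
 \langle B_s^\dagger B_s\rangle&=2aP\int_0^1d\xi\,\bar\xi\;IS=a\,xm\,IS,\qquad
 \langle j_+^\dagger j_+\rangle=\frac{a}{xm}\,IS,\nonumber\\
 \langle A_s^\dagger C_s\rangle&=a\int_0^1d\xi\,\big[(2-\xi)+\xi\big]\,IS=2a\,IS .
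 \label{kin}
\end{align}
The interference of $\psi^i$ with the second term of Eq.~(\ref{emit}) gives the
kernel
\begin{equation}\label{kin2}
 -\frac{2a}{m}\int_0^1d\xi\,\frac{\bar\xi}{\xi}\,\big[(2-\xi)\mp\xi\big]
 \Big(\frac{k^2}{\mu^2}\Big)^{-\epsilon}
 =\frac am\,(\pm1-4\ln x)+\dots ,
\end{equation}
to be convoluted with $S$. The logarithm arises from the pole at $\xi=0$, since
$k^2\propto x$. The omitted terms depend on neither $x$ nor $s$, and we combine
them with class 1.

\emph{Class 3.} We Fourier transform in $P_+$ to a separation $\tau n$ between the
currents, with $\tau>0$; negative $\tau$ follows by hermiticity. Let $h$ be the
static heavy-quark field. In the soft gauge $n\cdot A=0$, define
\begin{equation}
 X(z)=\langle\bar B|h_\up^\dagger(\tau n)\,\Pi^\dagger(zn)\,h_\dn(0)|\bar B\rangle
 =-\langle\bar B|h_\dn^\dagger(\tau n)\,\Pi(zn)\,h_\up(0)|\bar B\rangle .
\end{equation}
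The gluon field in $\Pi$ is taken at $zn$, and the derivative acts on $h(0)$. The
two expressions are equal by the reflection used above. Graphs in which the
$\Pi$ of $B_s$ is soft give the leading jet function times $X(0)$, for both $s$.

The function $X$ is a linear combination of the matrix elements of
$h^\dagger(\tau n)\,\sigma^l\pi^i(zn)\,h(0)$. The antiunitary operation $PT$
reverses coordinates and spin and preserves $\pi^i$. Hermitian conjugation and a
translation by $\tau n$ restore the original operator, with $z$ replaced by
$\tau-z$. Hence
\begin{equation}\label{PT}
 X(\tau-z)=-X(z),\qquad \int_0^\tau dz\,X(z)=0 .
\end{equation}
The same symmetry argument is familiar for twist-three parton correlators
\cite{QS}.

In the remaining graphs $B_s$ creates a hard-collinear pair at one point. Its wave
function is constant in $k$, while $\psi^i$ is odd in $k$. A nonzero result needs
exactly one $O(\lambda)$ interaction acting on the relative motion of the pair.
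Soft transverse derivatives act only on its center of momentum, which separates
from the relative motion in light-front dynamics \cite{Kogut}. Soft quarks must
come in pairs and are of higher order.

This leaves the dipole coupling of the multipole expansion \cite{BF}. A parton at
transverse position $r$ has energy $-r^j{\cal E}^j$, where
${\cal E}^j=g\,\partial_zA^j(zn)$. If the pair has separation $r$, the gluon sits
at $\bar\xi r$ and the quark at $-\xi r$. The color-weighted dipole moment is
therefore $r$ times
\begin{equation}
 {\cal C}(\xi)=\bar\xi\,\frac{C_A}{2}-\xi\Big(C_F-\frac{C_A}{2}\Big)
 =\frac{C_A}{2}-\xi C_F .
\end{equation}

The pair evolves with the phase $e^{-ip^2z/P}$. Inserting $ir^j=-\partial/\partial
k^j$ at time $z$ multiplies it by $2izk^j/(\xi\bar\xi P)$. The pair then merges
into a quark at a time between $z$ and $\tau$, with vertex $-ip^2\psi^i/P$. After
integrating over that time, the graph amounts to replacing $\pi^i(0)$ by
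\begin{align}
 &\frac{\alpha_s}{4\pi}\int_0^1d\xi\,\bar\xi\,{\cal C}(\xi)
 \int_0^\tau dz\,{\cal E}^j(z)\int_0^\infty dp^2\,
 \frac{2iz\,k^j\psi^i}{g\,\xi\bar\xi P}
 \Big(e^{-ip^2\tau/P}-e^{-ip^2z/P}\Big)\nonumber\\
 &\qquad=\frac{\alpha_s}{4\pi}\,N^{ij}\int_0^\tau dz\,
 \Big(1-\frac z\tau\Big){\cal E}^j(z),\qquad
 N^{ij}=\int_0^1d\xi\,\frac{{\cal C}(\xi)}{\xi}
 \big[(2-\xi)\delta^{ij}-i\xi\epsilon^{ij}\big].\label{dipole}
\end{align}
We used the angular average $k^ik^j/k^2\to\delta^{ij}/2$ and
$\int_0^\infty dp^2\,e^{-ip^2\tau/P}=-iP/\tau$.

The operator in Eq.~(\ref{dipole}) does not occur at tree level. Its matrix
element, however, is not new, because Eq.~(\ref{PT}) gives
\begin{equation}
 \int_0^\tau dz\,\Big(1-\frac z\tau\Big)X'(z)
 =\frac1\tau\int_0^\tau dz\,X(z)-X(0)=-X(0).
\end{equation}

The matrix $-i\epsilon^{ij}$ has eigenvalue $+1$ on $\Pi^\dagger$ and $-1$ on
$\Pi$, and its coefficient is $\int_0^1d\xi\,{\cal C}=(C_A-C_F)/2$. The
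$\delta^{ij}$ term diverges at $\xi=0$ and is regulated by
$(k^2/\mu^2)^{-\epsilon}$. The two eigenvalues of $N^{ij}$ are thus
\begin{equation}\label{N}
 N_{\up,\dn}=-\frac{C_A}{\epsilon}+C_A\ln x\pm\frac{C_A-C_F}{2}+\dots ,
\end{equation}
where the omitted terms again depend on neither $x$ nor $s$. The pole is
independent of spin and is removed by renormalizing the soft operator with open
spin indices. The spin-dependent part is finite, as it is in Eq.~(\ref{kin2}), so
four-dimensional spin algebra is sufficient. The mirror graph gives the same
factor by $PT$. With $T\equiv T_\up|_{x=1}$ we conclude that
\begin{equation}\label{Trel}
 T_\dn=U_x\,\big[1+a_A-a-a_A\ln x\big]\,T .
\end{equation}

\emph{Class 4.} This class contains all $O(\lambda^2)$ insertions of the
soft-collinear Lagrangian, including the four-quark and multi-gluon operators. It
also contains the first term of Eq.~(\ref{emit}). We do not need to compute it.

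These terms do not involve $m$, and the soft matrix elements do not involve $P$.
Dimensional analysis and boost invariance along $n$ then make tree graphs
proportional to $1/P$, and graphs with one hard-collinear loop proportional to
$P^{-1-\epsilon}$. Their unrenormalized sum is
\begin{equation}
 \frac{1}{xm}\Big[G_s^{(0)}+a\,x^{-\epsilon}\,G_s^{(1)}(\epsilon)\Big],
\end{equation}
where $G_s^{(0,1)}$ are functions of $P_+$ alone. The convolutions are performed
in $d$ dimensions, so we do not assume that they converge at their endpoints.

The product with $Z^2$ must be finite. The only pole multiplied by $\ln x$ in
$Z^2$ is $(4a/\epsilon)\ln x$, and soft renormalization cannot depend on $x$. This
forces $G_s^{(1)}=4G_s^{(0)}/\epsilon^2+O(1/\epsilon)$. The finite double
logarithm is then $2a\ln^2x\,G_s^{(0)}$, which is the one contained in $U_x$. Only
a single logarithm remains undetermined, and class 4 has the form
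\begin{equation}\label{class4}
 U_x\,\frac{L+L_1\ln x}{xm}\quad(s=\up),\qquad
 U_x\,\frac{K+K_1\ln x}{xm}\quad(s=\dn).
\end{equation}

\emph{Sum.} Let $\Sigma$ be the sum of the leading term, class 1 and the term
(\ref{kin2}), taken for $s=\up$ and $x=1$. In terms of order $a/m$ we may replace
$S$ by $\Sigma$. We insert Eqs.~(\ref{kin}), (\ref{kin2}), (\ref{Trel}) and
(\ref{class4}) into the squares of the currents (\ref{currents}).

The photon has $x=1$, and its coefficient of $aI\Sigma/m$ is $1-4=-3$. For $R_0$
the corresponding coefficient, apart from $-4\ln x$, is
\begin{equation}
 x\Big(2-\frac1x\Big)^2-4-2=4x-10+\frac1x .
\end{equation}
The part of the coefficient of $U_xT/m$ in $R_0$ without a factor $1/x$ is
\begin{equation}
 (2+2a\ln x)(1+a_A-a-a_A\ln x)=2\big\{1+(a_A-a)(1-\ln x)\big\}+O(\alpha_s^2).
\end{equation}
All terms in $R_0$ with a factor $1/x$ are absorbed in $K$ and $K_1$.

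It remains to pass from $x$ to $y$ by Eq.~(\ref{xy}). This matters only in the
leading term. Writing $U_y=1+a(2\ln^2y+{\cal D}\ln y)$, with ${\cal D}$ a
$y$-independent convolution, we have
\begin{equation}
 U_x\Sigma=U_y\Sigma+\Big(\frac1y-1\Big)\frac{a\omega}{m}\,(4\ln y+{\cal D})\Sigma .
\end{equation}
The ${\cal D}$ terms redefine $L$ and $\Sigma$ and leave $\Sigma+L/m$ unchanged.
The term with $(\ln y)/y$ redefines $L_1$. What is left is
$-4a\ln y\,\omega\Sigma/m$. This establishes Eqs.~(\ref{structure}).

\section{Comparison with known limits}

Equations (\ref{structure}) can be compared with three independent calculations.
At tree level they reproduce the results of \cite{BNP,Theory}, with $T=-2\hat t$
in the notation of \cite{Theory}.

The other two comparisons use the local operator-product expansion (OPE). We set
$m=\mu=1$. In terms of the structure functions of \cite{AGN,CGN},
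$H_\mp=(W_1\pm|\vec q\,|W_3)/2$ and $M^2H_0=q^2W_1+\vec q^{\,2}W_2$. For a free
quark and small $\omega>0$, the one-loop spectra \cite{DFN,CGN,EGN} give
\begin{gather}
 \frac{R_-}{a}=\frac{4\ln(y/\omega)-7}{\omega}+6-\frac4y
 +\Big(\frac{12}{y}-4\Big)\ln\frac y\omega,\nonumber\\
 R_0-R_-=a\Big(4y-10+\frac1y\Big),\qquad R_+=\frac ay,\qquad
 R_\gamma-R_-|_{y=1}=-3a .
\end{gather}
These agree with all the $I\Sigma$ terms in Eqs.~(\ref{structure}).

The function $T$ vanishes for a free quark. It is probed by the one-loop
coefficient of the chromomagnetic parameter $\lambda_2=\mu_G^2/3$. The terms of
order $1/\omega^2$ in that coefficient belong to the first subleading power. We
take the photon spectrum from \cite{EGN} and the semileptonic functions from
\cite{AGN}, in the massless limit described in \cite{CGN}. Define
\begin{equation}
 D=\Big[\frac1{\omega^2}\Big]_+,\qquad
 {\cal G}=\delta'+a\Big\{\Big(12-\frac{7\pi^2}{6}\Big)\delta'+3D
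 +4\Big[\frac{\ln\omega}{\omega^2}\Big]_+\Big\},
\end{equation}
where $\delta'=\delta'(\omega)$. In units of $\lambda_2/2$ these terms are
\begin{align}
 R_\gamma&=-3{\cal G}-2a\,\delta'-a_A(2\delta'+4D),\nonumber\\
 U_y^{-1}R_-&=-\Big(5+\frac2y\Big){\cal G}
  -a\Big(16+\frac2y+\frac{4\ln y}{1-y}\Big)\delta'
  +a_A\Big[\Big(4+\frac2y\Big)\delta'-\Big(4+\frac4y\Big)D\Big],\nonumber\\
 U_y^{-1}R_0&=\Big(3-\frac2y\Big){\cal G}
  +a\Big(8+8\ln y-\frac{10}{y}\Big)\delta'
  +a_A\Big[4D-\Big(4+8\ln y-\frac{2+4\ln y}{y}\Big)\delta'\Big].\label{check}
\end{align}
The first two lines determine $T=4{\cal G}+16a\,\delta'+a_A(4D-8\delta')$. The
third line is then a test. Its part without $1/y$ exceeds $\Sigma$ by
\begin{equation}
 2T+8(a_A-a)(1-\ln y)\,\delta' ,
\end{equation}
as Eqs.~(\ref{structure}) require. Both the constant and the logarithm agree, for
each color factor. So does the term $-aT\ln y/(1-y)$ in $R_-$.

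The pole of Eq.~(\ref{dipole}) also matches the mixing found in \cite{TW} for the
operator with a symmetrized transverse derivative. For the antisymmetrized
operator, which defines $T$, that paper reports no $C_A$ term, whereas we find
one. The term $a_A\ln y$ in Eq.~(\ref{check}) confirms its presence.

\section{Remaining uncertainties}\label{sec:rest}

The $O(\alpha_s\Lambda/m)$ adjustments of the weights are small. For
$\alpha_s=0.3$ one has $\delta=0.017$. With $\Delta=0.66$\,GeV and $m=4.7$\,GeV,
the correction in Eq.~(\ref{wg}) stays below 0.6\%. The pole mass can be replaced
by a short-distance mass order by order.

Weights that change sign could enhance the second-order power corrections. We
examine this at tree level for $\Delta\gg\Lambda$. Let
$\kappa_\pm=(2\mu_\pi^2\pm\mu_G^2)/3m^2$. Integrating the OPE spectra \cite{OPE}
over $P_+$ at fixed $y$ gives
\begin{equation}
 \int R_-=1-\frac{1-y}{y^2}\kappa_+,\quad
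 \int R_0=1+\Big(4-\frac5y\Big)\kappa_-,\quad
 \int R_+=\frac{\kappa_+}{y^2},\quad
 \int R_\gamma=1+\kappa_--2\kappa_+ .
\end{equation}
Since $\langle(1-y)/y^2\rangle_-=-19/3$ and $\langle1/y^2\rangle_+=-28/3$, the
integral in Eq.~(\ref{proj}) is $1+2\kappa_--3\kappa_+$. Its ratio to the photon
integral is
\begin{equation}
 1+\kappa_--\kappa_+=1-\frac{2\mu_G^2}{3m^2}\approx0.99 .
\end{equation}
The value of $r_+$ was chosen to cancel $\mu_\pi^2$ here. The remainder is a known
shift of 0.5\% in $|V_{ub}|$. For $\Delta\sim\Lambda$ there are also second-order
shape functions of zero norm, which we have not bounded.

Two further corrections lie outside Eq.~(\ref{main}), as they lie outside the
relation of \cite{Lee}. One is the breaking of $u\leftrightarrow s$ symmetry,
which enters through $m_s^2$ and through non-valence four-quark matrix elements.
The other consists of the power corrections from operators other than $Q_7$, which
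must be subtracted from the measured photon spectrum. They include resolved-photon
terms of order $\Lambda/m$. These were estimated at about 5\% of the rate above
$E_\gamma=1.6$\,GeV \cite{Resolved}, and their radiative corrections are being
computed \cite{ResolvedNLO}. An effect of that size in the present window would be
2.5\% on $|V_{ub}|$. We expect it to dominate the hadronic error, but we do not
claim a complete numerical error budget.

The cancellation also has a statistical price. For the tree-level parton
distribution, the root mean square of $w_u$ is about 17 times its mean. A
background-free sample of $N$ events then gives
$\delta|V_{ub}|/|V_{ub}|\approx8/\sqrt N$, so a 3\% measurement needs about $10^5$
events. We have not optimized the weights. Equations (\ref{structure}) can instead
be used directly in a fit, where a restricted acceptance and prior information on
the six functions are easy to include.

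\section{Conclusions}

Through $O(\alpha_s\Lambda/m_b)$, the $\bar B^0\to X_u\,l^-\bar\nu$ distribution
and the dipole contribution to the $\bar B^0\to X_s\gamma$ spectrum depend on six
common functions of $P_+$. All six cancel in the ratio (\ref{main}), which uses
only charm-free events. The leading and subleading shape functions, which gave the
two largest errors of the original $P_+$ method, are thereby eliminated at one
loop; for the subleading ones this had been achieved only at tree level. The
corrections that remain are of order $\alpha_s^2\Lambda/m_b$ and
$\Lambda^2/m_b^2$, together with flavor-symmetry breaking and the power
corrections from the other $b\to s$ operators.

\end{document}
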